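\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PR}{\mathrm{PR}}
\DeclareMathOperator{\sgn}{sgn}

\title[Almost all admissible sign patterns are non-representable]
{An elementary proof that almost all admissible\\
sign patterns of principal minors are non-representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boege, Selover and Zubkov proved that only a $2^{-\Omega(2^n)}$ fraction of
the admissible sign patterns on $n$ elements come from the principal minors
of a real symmetric matrix. Their proof depends on a bound from real
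algebraic geometry for the number of cells in a hypersurface arrangement.
We give a self-contained one-page proof, with explicit constants, which
needs only the vanishing of the gradient at a maximum and a count of
monomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \ge 1$, put $N = \{1, \dots, n\}$ and write $\Sym_N$ for the vector
space of real symmetric $N \times N$ matrices. Each $K \subseteq N$ selects
a principal submatrix $\Sigma_K$ of $\Sigma \in \Sym_N$, and
$\det \Sigma_K$ is a \emph{principal minor}; the empty one equals~$1$.
The matrices with no vanishing principal minor are called \emph{principally
regular} and form an open set $\PR_N$. By a \emph{sign pattern} we mean any
map $s \colon 2^N \to \{+,-\}$. It is \emph{representable} if it has the
form $K \mapsto \sgn \det \Sigma_K$ for some $\Sigma \in \PR_N$. Unions are
written by juxtaposition, so that $ijK$ stands for $\{i,j\} \cup K$.

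Boege, Selover and Zubkov \cite{BSZ} compare the representable sign patterns
with the following combinatorial class.

\begin{definition}
Call $s$ \emph{admissible} when $s(\emptyset) = +$ and, for all distinct
$i, j \in N$ and all $K \subseteq N \setminus ij$,
\begin{equation}
  \tag{$\diamond$} \label{eq:diamond}
  s(iK) \neq s(jK) \implies s(K) \neq s(ijK).
\end{equation}
\end{definition}

Denote the numbers of admissible and of representable sign patterns by $a_n$
and $r_n$, and let $p_n$ be the probability that a uniformly random
admissible pattern is representable. The main theorem of
\cite[Section~4.3]{BSZ} says that $p_n \to 0$ and, more precisely, that
$-\log_2 p_n \ge \Omega(2^n)$. The purpose of this note is to prove it from
first principles.

\subsection*{Background}

Admissible sign patterns encode the uniform oriented Lagrangian matroids of
\cite{BBGW}. The proof in \cite{BSZ} compares estimates for $a_n$ and $r_n$.
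The estimate for $a_n$ comes from Galvin's enumeration of the $3$-colorings
of the hypercube \cite{Galvin}, although an easy construction in
\cite[Section~4.2]{BSZ} is enough for the theorem. We keep the comparison
and that construction.

The difficulty lies in the upper bound for $r_n$. In \cite{BSZ} it is taken
from a theorem of Basu, Pollack and Roy \cite{BPR96}, which is proved by
perturbing into general position and applying the
Oleinik--Petrovsky--Thom--Milnor bound; see \cite{Milnor}. One could quote
Warren's theorem \cite{Warren} instead. The proofs of these bounds, including
short ones such as that in \cite[Appendix~A]{ST}, use a genericity argument
to make certain critical points isolated and B\'ezout's theorem to count
them.

Our argument combines three known ideas. The first is to find a point in
each region of an arrangement by maximizing a function built from the
product of the defining polynomials. The version closest to ours is that of
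Breiding, Sturmfels and Wang \cite[Section~2]{BSW}, who follow Cummings,
Hauenstein, Hong and Smyth. They divide the product by a power of a generic
quadric and bound the number of critical points by a theorem on maximum
likelihood degrees. The second idea is that adding high powers of the
variables to a polynomial turns its partial derivatives into a Gr\"obner
basis. This is a familiar device in algorithmic real algebraic geometry and
in optimization; see \cite[Chapter~12]{BPR06}, \cite{HJ} and
\cite[Section~5.1]{PS}. The third is to bound a number of patterns by the
dimension of a space of polynomials, as R\'onyai, Babai and Ganapathy
\cite{RBG} do for zero patterns.

The simplification comes from the way these ideas fit together. We subtract
a sum of high even powers from the squared product of all principal minors.
This one term both creates a maximum for every representable pattern and
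makes the critical points countable by linear algebra. Since we need only
one matrix for each pattern, the term never has to be removed by a limit,
and since minors are homogeneous, it does not even have to be small. No
generic choice, intersection theory or Morse theory is needed, and none of
the results cited above is used in our proofs.

\subsection*{Results and outline}

In Section~\ref{sec:Counting} we show that every representable sign pattern
is attained at a solution of one explicit system of equations, and that this
system has few solutions. This yields the theorem of \cite{BSZ} in the
explicit form
\[
  -\log_2 p_n \ge 2^{n-1} - \binom{n+1}{2} \log_2 (n2^n + 1)
\]
(Theorem~\ref{thm:Main}). Section~\ref{sec:Remarks} is not needed for the
theorem. It recovers two related results of \cite{BSZ} and shows that our
bound on $\log_2 r_n$ has the correct order of magnitude.

\section{Counting sign patterns}
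\label{sec:Counting}

\subsection{Lower bound for admissible sign patterns}

We begin with the construction from \cite[Section~4.2]{BSZ}.

\begin{lemma} \label{lemma:Admissible}
There are at least $2^{2^{n-1}}$ admissible sign patterns.
\end{lemma}

\begin{proof}
Put $s(K) = (-1)^{|K|/2}$ on the sets of even size and choose $s$ freely on
the $2^{n-1}$ sets of odd size. If $|K|$ is even, the conclusion of
\eqref{eq:diamond} is true. If $|K|$ is odd, its premise is false.
\end{proof}

\subsection{Upper bound for representable sign patterns}

Identify $\Sym_N$ with $\R^m$, where $m = \binom{n+1}{2}$, by using the
entries on and above the diagonal as coordinates $x_1, \dots, x_m$. The
polynomial
\[
  Q = \prod_{K \subseteq N} (\det \Sigma_K)^2
\]
is homogeneous of even degree $d = 2\sum_K |K| = n2^n$. Set
\[
  F = Q - \frac{x_1^{d+2} + \dots + x_m^{d+2}}{d+2}
\]
and let $Z \subseteq \R^m$ be the set of critical points of $F$, that is,
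the set of real solutions of
\begin{equation}
  \tag{$*$} \label{eq:Critical}
  x_i^{d+1} = \frac{\partial Q}{\partial x_i}, \qquad i = 1, \dots, m.
\end{equation}

\begin{lemma} \label{lemma:Witness}
Every representable sign pattern is represented by a matrix in $Z$.
\end{lemma}

\begin{proof}
Let $y \in \PR_N$ represent $s$. The closed set
\[
  C = \{ \Sigma \in \Sym_N : s(K) \det \Sigma_K \ge 0
         \text{ for all } K \subseteq N \}
\]
contains $ty$ for all $t > 0$. As $d+2$ is even and exceeds $\deg Q$, we have
$F(x) \to -\infty$ for $\|x\| \to \infty$. Hence $F$ attains its maximum over
$C$ at some point $z$. For small $t > 0$,
\[
  Q(z) \ge F(z) \ge F(ty)
  = t^d \Big( Q(y) - \frac{t^2}{d+2} \sum_{i=1}^m y_i^{d+2} \Big) > 0 .
\]
So no principal minor of $z$ vanishes, and all inequalities defining $C$ are
strict at $z$. Thus $z$ represents $s$ and lies in the interior of $C$. The
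gradient of $F$ vanishes at an interior maximum, so $z \in Z$.
\end{proof}

\begin{lemma} \label{lemma:Count}
The set $Z$ has at most $(d+1)^m$ elements.
\end{lemma}

\begin{proof}
Let $V$ be the vector space of functions $Z \to \R$ given by polynomials.
By \eqref{eq:Critical}, a monomial divisible by some $x_i^{d+1}$ agrees on
$Z$ with a polynomial of smaller total degree. By induction on the total
degree, $V$ is spanned by the $(d+1)^m$ monomials whose exponents are all at
most $d$.

Now take distinct points $z_1, \dots, z_r \in Z$. The polynomial
$g_a(x) = \prod_{b \neq a} \|x - z_b\|^2$, with the Euclidean norm, is
non-zero at $z_a$ and zero at every other $z_b$. Hence $g_1, \dots, g_r$ are
linearly independent in $V$, and $r \le \dim V \le (d+1)^m$.
\end{proof}

The three lemmas together give the theorem.

\begin{theorem} \label{thm:Main}
For every $n \ge 1$ we have $r_n \le (n2^n+1)^{\binom{n+1}{2}}$ and
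\[
  -\log_2 p_n \ge 2^{n-1} - \binom{n+1}{2} \log_2 (n2^n + 1)
  = 2^{n-1} - O(n^3).
\]
In particular $-\log_2 p_n \ge \Omega(2^n)$ and
$\lim_{n \to \infty} p_n = 0$.
\end{theorem}

\begin{proof}
A matrix represents at most one pattern, so Lemmas~\ref{lemma:Witness}
and~\ref{lemma:Count} give $r_n \le |Z| \le (d+1)^m$. Insert this and
Lemma~\ref{lemma:Admissible} into $p_n \le r_n / a_n$.
\end{proof}

For example, $11 \cdot 2^{11} + 1 < 2^{15}$ gives
$-\log_2 p_{11} > 1024 - 66 \cdot 15 = 34$.

\section{Further remarks}
\label{sec:Remarks}

\subsection{Connected components and minors of order three}

The theorem of Basu, Pollack and Roy is used for two more statements in
\cite[Section~4.3]{BSZ}. Both follow from the argument above.

The first is that $\PR_N$ has at most $2^{O(n^3)}$ connected components.
A component $U$ is open in $\Sym_N$, closed in $\PR_N$, and contains the ray
$\{ty : t > 0\}$ through each of its points $y$. Run the proof of
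Lemma~\ref{lemma:Witness} with the closure of $U$ in place of $C$. The
maximizer $z$ satisfies $Q(z) > 0$, so it lies in $U$ and is a critical
point. Hence every component meets $Z$, and there are at most
$(n2^n+1)^{\binom{n+1}{2}}$ of them.

The second is that almost none of the $2^{\binom{n}{3}}$ assignments of signs
to the $3$-element subsets of $N$ extend to a representable pattern. For
$n \ge 3$, let $K$ range only over these subsets in the definitions of $Q$
and $C$. Then $d = 6\binom{n}{3} < n^3$, and the same two proofs show that at
most $n^{3m} = 2^{O(n^2 \log n)}$ assignments occur.

\subsection{Sharpness of the upper bound}

The arXiv version of \cite{BSZ} places $\log_2 r_n$ between $\Omega(n^2)$ and
$O(n^3)$. The latter is the true order, so the elementary method loses only
a constant factor in the exponent. The reason is that one matrix can store
linearly many independent threshold functions, and it is classical that
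there are $2^{\Omega(n^2)}$ choices for each of them \cite{Muroga}.

\begin{proposition} \label{prop:Lower}
For $n \ge 3$ we have $\log_2 r_n \ge \lfloor n/3 \rfloor^3$. Consequently
$\log_2 r_n = \Theta(n^3)$.
\end{proposition}

\begin{proof}
Let $k = \lfloor n/3 \rfloor$ and choose disjoint $k$-element sets
$I = \{1, \dots, k\}$, $J$ and $L$ in $N$. Given an array
$w \in \{0, \dots, 2^k - 1\}^{J \times L}$, let $\Sigma$ be the symmetric
matrix with entries
\[
  \sigma_{il} = \sigma_{li} = \sqrt{2^{i-1}}, \qquad
  \sigma_{jl} = \sigma_{lj} = \sqrt{w_{jl}}, \qquad
  \sigma_{ll} = 2^k - \tfrac12
\]
for $i \in I$, $j \in J$, $l \in L$, which agrees with the identity matrix
elsewhere. For $K \subseteq I$ the block $\Sigma_{jK}$ is an identity
matrix, so
\[
  \det \Sigma_{jlK} = 2^k - \tfrac12 - w_{jl} - \sum_{i \in K} 2^{i-1} \neq 0 .
\]
As $K$ varies, the sum takes each of the values $0, \dots, 2^k - 1$ once.
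Hence this minor is negative for exactly $w_{jl}$ sets $K$, and the signs of
these minors determine $w$. Adding a small $\varepsilon > 0$ to every
diagonal entry preserves these signs. It also makes the matrix principally
regular, because each principal minor is a monic polynomial in
$\varepsilon$. The $2^{k^3}$ arrays $w$ therefore give distinct
representable sign patterns.
\end{proof}

By Theorem~\ref{thm:Main} and Proposition~\ref{prop:Lower}, all limit points
of $n^{-3} \log_2 r_n$ lie in $[\frac1{27}, \frac12]$.

\begin{question}
Does $n^{-3} \log_2 r_n$ converge, and if so, to which value?
\end{question}

\end{document}
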